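\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}

\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\rk}{\leq_{\mathrm{RK}}}
\newcommand{\UU}{\mathfrak{U}_\kappa}
\newcommand{\RK}{\langle\mathfrak{U}_\kappa,\leq_{\mathrm{RK}}\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Ult}{Ult}
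\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Clop}{Clop}

\title[High degrees of Rudin-Keisler directedness]{The strength of high degrees of directedness of the Rudin-Keisler order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E45, 03E55}
\keywords{Rudin-Keisler order, measurable cardinals, Prikry-type forcing, core model.}

\begin{document}

\begin{abstract}
Hayut and Poveda studied the consistency strength of the $\lambda^+$-directedness of the Rudin-Keisler order on the $\kappa$-complete ultrafilters over a measurable cardinal $\kappa$, for $\lambda\leq\kappa$. We determine this strength for every cardinal $\lambda$ of cofinality greater than $\kappa$, that is, for every possible value of $2^\kappa$. It is exactly $o(\kappa)=\lambda^+$. In particular, $\kappa^{+n}$-directedness is equiconsistent with $o(\kappa)=\kappa^{+n}$ for each $n\geq 2$. For the remaining cardinals $\lambda>\kappa$ the same formula is false, since at least $o(\kappa)=\lambda^+\cdot 2$ is needed. We also show that $\kappa^+$-directedness requires $o(\kappa)\geq\kappa^+$, which corrects one clause of the theorem of Hayut and Poveda.
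\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a measurable cardinal and let $\UU$ be the set of non-principal $\kappa$-complete ultrafilters on $\kappa$. The \emph{Rudin-Keisler order} puts $U\rk W$ when $U$ is the image of $W$ under a map from $\kappa$ to $\kappa$. It is \emph{$\lambda^+$-directed} if any $\lambda$ members of $\UU$ have a common upper bound in $\UU$. A finite family is bounded by its product, but there is no such construction for infinite families. Since the order has no maximal element and each ultrafilter has at most $2^\kappa$ predecessors, $\lambda^+$-directedness implies $\lambda\leq 2^\kappa$.

\smallskip

Kunen \cite[Theorem~2.3]{Ket} and Comfort--Negrepontis \cite{CN} proved that the largest possible degree, $(2^\kappa)^+$, is attained if $\kappa$ is $\kappa$-compact. The strength of this hypothesis is far beyond a strong cardinal \cite{Git20,Hay}. Building on their work on the Gluing Property \cite{HP1}, Hayut and Poveda \cite{HP2} showed that small degrees are much cheaper: for infinite $\lambda<\kappa$, the $\lambda^+$-directedness of $\RK$ is equiconsistent with $o(\kappa)=\lambda^+$. Their method does not go past families of size $\kappa$, and they ask about families of size $\kappa^+$ \cite[\S9]{HP2}. Larger families bring a further difficulty. They can all be bounded only if $2^\kappa>\kappa^+$, and sequences of measures have to give way to sequences of extenders.

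\begin{question*}
How strong is the $\lambda^+$-directedness of $\RK$ when $\lambda$ is an arbitrary cardinal above $\kappa$?
\end{question*}

We answer this for every $\lambda$ that K\"onig's theorem allows as a value of $2^\kappa$. As usual, values of $o(\kappa)$ above $\kappa^{++}$ refer to the extender sequence of a canonical inner model (see \S\ref{sec:imt}).

\begin{MAIN}
Let $\kappa$ be a measurable cardinal and $\lambda$ a cardinal with $\cf(\lambda)>\kappa$. The following are equiconsistent over $\mathrm{ZFC}$:
\begin{enumerate}
\item[$(\aleph)$] $\RK$ is $\lambda^+$-directed.
\item[$(\beth)$] $2^\kappa=\lambda$ and $\RK$ is $(2^\kappa)^+$-directed.
\item[$(\gimel)$] $o(\kappa)\geq\lambda^+$.
\end{enumerate}
\end{MAIN}

For example, if $2\leq n<\omega$, then a measurable $\kappa$ whose Rudin-Keisler order is $\kappa^{+n}$-directed is equiconsistent with a cardinal $\kappa$ such that $o(\kappa)=\kappa^{+n}$. By \cite[Theorem~4.1]{HP2}, the Main Theorem also gives the strength of the $\lambda$-Gluing Property via ultrafilters.

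The precise content of the equiconsistency is given by the next two theorems. Let $\mathsf{C}(\kappa,\lambda)$ say that every subset of $\lambda$ belongs to the target of some elementary embedding $j\colon V\to M$ with $\crit(j)=\kappa$ and $j(\kappa)>\lambda$. For $\lambda>\kappa$ this holds in the core model $\K$ as soon as $o^{\K}(\kappa)\geq\lambda^+$.

\begin{thmA}
Assume $\mathrm{GCH}$ and $\mathsf{C}(\kappa,\lambda)$, where $\lambda$ is a cardinal with $\cf(\lambda)>\kappa$. There is a forcing extension, with the same cardinals ${\geq}\kappa$, in which $\kappa$ is measurable, $2^\kappa=\lambda$ and $\RK$ is $\lambda^+$-directed.
\end{thmA}

\begin{thmB}
Assume that there is no inner model with a strong cardinal. Let $\kappa$ be measurable, let $\lambda\geq\kappa$ be a cardinal, and suppose that $\RK$ is $\lambda^+$-directed. Then $o^{\K}(\kappa)\geq\lambda^+$. If $\cf(\lambda)\leq\kappa<\lambda$, then $o^{\K}(\kappa)\geq\lambda^+\cdot 2$.
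\end{thmB}

Here $\lambda^+$ is computed in $V$ and $\lambda^+\cdot2$ is an ordinal product. The last sentence shows that, among the cardinals $\lambda>\kappa$, the cofinality assumption of the Main Theorem cannot be dropped. When $\cf(\lambda)\leq\kappa\leq\lambda$ we do not determine the exact strength (see \S\ref{sec:open}).

The case $\lambda=\kappa$ of Theorem~B conflicts with the clause of the Main Theorem of \cite{HP2} according to which $o(\kappa)=\kappa$ suffices for $\kappa^+$-directedness.\footnote{The second corollary of \cite[\S7]{HP2} has $o(\kappa)=\kappa^+$ instead. The difficulty seems to lie in the proof of \cite[Theorem~7.1]{HP2}, where an order below $o(\kappa)$ is chosen above all the orders used in certain finite iterations. If $o(\kappa)=\kappa$, the second step of an iteration can already use a measure of order $\kappa$. This objection does not concern the case $\lambda<\kappa$.} Our proofs do not rely on the results of that paper.

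\smallskip

Theorem~A goes through a topological principle, which we call the \emph{Absorption Property}. It implies $(2^\kappa)^+$-directedness in ZFC, whatever the value of $2^\kappa$, and it can be forced without classifying the ultrafilters of the extension. The idea of iterating Prikry-type forcings below $\kappa$ and reading an ultrafilter off the generic object at $\kappa$ is due to Gitik \cite{Git86,Git89}. Hayut and Poveda \cite{HP1,HP2} applied it to ultrafilters of the extension itself. To make $2^\kappa$ large we use Woodin's surgery argument \cite[\S25]{Cum10} and Hamkins' lottery preparation \cite{Ham}, arranged so that subsets of $\lambda$ remain captured. This step is close to work of Cummings \cite{Cum93} and Habi\v{c}--Honz\'{\i}k \cite{HH}.

Theorem~B follows the plan of the lower bound in \cite{HP1}, which compares the measures used at the strong generators of an ultrapower. Two more ingredients are needed. One is a variant of Gitik's theorem \cite{Git93} that an extender used uncountably often can be reconstructed. The other is a hierarchy of ultrafilters that carries the induction through ordinals of cofinality $\kappa$ and above.

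\smallskip

After the preliminaries of \S\ref{sec:prelim}, we introduce the Absorption Property in \S\ref{sec:AP} and force it in \S\ref{sec:iteration}. Theorem~A is proved in \S\ref{sec:upper}. In \S\ref{sec:reconstruct} we prove the reconstruction lemma, and in \S\ref{sec:lower} we deduce Theorem~B and the Main Theorem. Open problems are listed in \S\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrafilters}
Non-principal $\kappa$-complete ultrafilters on sets of size $\kappa$ are identified with members of $\UU$. We write $p_*W=\{A\mid p^{-1}[A]\in W\}$, and $j_W\colon V\to M_W$ for the ultrapower embedding. The model $M_W$ is closed under $\kappa$-sequences. A \emph{seed} for $U$ in $M_W$ is an $s$ such that $U=\{A\mid s\in j_W(A)\}$. Thus $[p]_W$ is a seed for $U$ exactly when $p_*W=U$, and in that case there is an elementary $k\colon M_U\to M_W$ with $k\circ j_U=j_W$. The sum of $\langle W_x\mid x<\kappa\rangle$ along $U$ is
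\[
\textstyle\sum_U W_x=\{A\s\kappa\times\kappa\mid \{x\mid\{y\mid (x,y)\in A\}\in W_x\}\in U\},
\]
and $U\times W$ is the sum of a constant sequence.

\subsection{Forcing}
Stronger conditions are smaller. A poset is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$ have lower bounds. We use the basic facts on Easton iterations and on lifting embeddings as in \cite{Cum10}. Embeddings are definable, and the witnesses to $\mathsf{C}(\kappa,\lambda)$ may be taken to be extender embeddings.

\begin{definition}
Let $\lambda>\kappa$. An embedding $j\colon V\to M$ is \emph{$\lambda$-narrow} if $\crit(j)=\kappa$, $j(\kappa)>\lambda$, ${}^\kappa M\s M$, and $j(\kappa)$ is the union of $\kappa^+$ sets, each of which belongs to $M$ and has size at most $\lambda$ there.
\end{definition}

\begin{lemma}\label{lem:generic}
Let $N$ be an inner model with ${}^\kappa N\s N$, and let $\chi>\lambda>\kappa$ be inaccessible in $N$. Suppose that $\chi$ is the union of $\kappa^+$ members of $N$ of $N$-cardinality at most $\lambda$. If $N$ satisfies that $\mathbb{R}$ is a $\lambda^+$-closed, $\chi$-cc poset of size at most $\chi$, then there is an $N$-generic filter on $\mathbb{R}$.
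\end{lemma}

\begin{proof}
In $N$ there are at most $\chi$ maximal antichains. So they fall into $\kappa^+$ blocks, each of which is in $N$ and has size at most $\lambda$ there. Build a decreasing sequence of length $\kappa^+$ that takes care of one block at each step. Its proper initial segments belong to $N$, and hence have lower bounds.
\end{proof}

\subsection{Inner model theory}\label{sec:imt}
Whenever $\K$ is mentioned we assume that there is no inner model with a strong cardinal. We follow Gitik--Mitchell \cite[\S1]{GM}, and write $\K|\delta$ for the level of height $\delta$ without its top extender.

The ultrapower of $\K$ by an extender on $\nu$ may have new extenders on $\nu$ in its sequence. As in \cite[\S1.1]{GM}, we close the sequence under the addition of these, so that iterations become linear.\footnote{A normal iteration tree on $\K$ is a succession of finite blocks, each with constant critical point. The main branch uses the last extender of each block, and such extenders make up the expanded sequence. By the initial segment condition, the expansion does not change the meaning of the inequalities in our theorems.} The total extenders with critical point $\nu$ in the expanded sequence are well-ordered by the Mitchell order. We enumerate them as $\langle E(\nu,\zeta)\mid\zeta<o(\nu)\rangle$. The \emph{length} $\lh(E)$ of such an extender is the successor, computed in $\Ult(\K,E)$, of its natural length, which is at least $\nu^+$. We view $E$ as a $(\nu,\lh(E))$-extender. The next fact collects standard consequences of coherence, the initial segment condition and the absence of overlaps.

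\begin{fact}\label{fact:K}
Work in $\K$. The $\mathrm{GCH}$ holds. Let $E=E(\nu,\zeta)$ and $P=\Ult(\K,E)$.
\begin{enumerate}
\item $o^P(\nu)=\zeta$, and $E(\nu,\zeta')^P=E(\nu,\zeta')$ for $\zeta'<\zeta$.
\item $(P|\lh(E),E)$ is a premouse, and $\lh(E)\leq(\max\{\nu^+,\zeta\}^+)^P$.
\item There is no measurable cardinal in $(\nu,o(\nu)]$, and $P$ has none in $(\nu,\lh(E)]$.
\item Let $\sigma\geq\nu^{++}$ be a cardinal and $A\in H(\sigma)$. There is $\zeta_A<\sigma$, independent of $\zeta$, such that $A\in P|\lh(E)$ whenever $\zeta\geq\zeta_A$.
\end{enumerate}
\end{fact}

By (4), if $\lambda>\kappa$ is a cardinal of $\K$ and $o^{\K}(\kappa)\geq(\lambda^+)^{\K}$, then $\K\models\mathsf{C}(\kappa,\lambda)$.

An extender $F$ on $\nu$ is \emph{countably complete} if, whenever $X_n\in F_{a_n}$ for $n<\omega$, there is an order-preserving $t\colon\bigcup_n a_n\to\nu$ with $t[a_n]\in X_n$ for all $n$.

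\begin{theorem}\label{thm:K}\leavevmode
\begin{enumerate}
\item \textup{(Iteration; \cite[Theorem~1.1]{GM}, \cite{Sch}.)} Let $j\colon V\to M$ be the ultrapower by a member of $\UU$. Then $j\res\K\colon\K\to\K^M$ is the map of a linear iteration. Its $\alpha$th step is the ultrapower of the current model by an extender $E_\alpha$ from its expanded sequence, and $\lh(E_\alpha)<\crit(E_\beta)$ for $\alpha<\beta$.
\item \textup{(Maximality; \cite[Theorem~1.1]{GM} and the comment following it.)} If $F$ is a countably complete total extender over $\K$ and $(\K|\delta,F)$ is a premouse, then $F$ is on the sequence of $\K$ with index $\delta$. In particular, $\delta$ is not a cardinal of $\K$.
\item \textup{(Covering without indiscernibles; \cite[\S1.2]{GM}.)} Suppose that $\nu^\omega=\nu<\delta$ are cardinals or ordinals with $\nu$ a cardinal, and that $\K$ has no measurable cardinal in $(\nu,\delta]$. Then every subset of $\delta$ of size at most $\nu$ is contained in a member of $\K$ of size at most $\nu$.
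\item \textup{(Weak covering; see \cite{JS}.)} If $\nu$ is a singular cardinal, then $(\nu^+)^{\K}=\nu^+$.
\end{enumerate}
\end{theorem}

\section{The Absorption Property and the Rudin-Keisler order}\label{sec:AP}

\begin{definition}
A \emph{$\kappa$-space} is a topological space in which the closure of an open set is open, and the intersection of any sequence of open sets of length less than $\kappa$ is open. No separation axiom is assumed.
\end{definition}

The regular open subsets of a $\kappa$-space $X$ are its clopen subsets. So $\Clop(X)$ is a complete Boolean algebra, in which the join of a family is the closure of its union. Meets of fewer than $\kappa$ elements are intersections.

Let $S$ be the set of bounded subsets of $\kappa$, and for $A\s\kappa$ put
\[
S_A=\{s\in S\mid s\cap A\neq\varnothing\}.
\]

\begin{definition}
A measurable cardinal $\kappa$ has the \emph{Absorption Property} if for every $\kappa$-space $X$ with $\kappa$ points and every sequence $\langle O_\xi\mid\xi<\kappa\rangle$ of open subsets of $X$, there is a $\kappa$-complete Boolean homomorphism $\Psi\colon\mathcal{P}(S)\to\Clop(X)$ such that
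\[
\Psi(S_A)=\overline{\textstyle\bigcup_{\xi\in A}O_\xi}\qquad\text{for all }A\s\kappa.
\]
\end{definition}

\begin{theorem}\label{thm:AP}
If $\kappa$ has the Absorption Property, then $\RK$ is $(2^\kappa)^+$-directed.
\end{theorem}

\begin{proof}
Let $\lambda=2^\kappa$ and let $\langle U_\alpha\mid\alpha<\lambda\rangle$ be members of $\UU$. Since $2^{<\kappa}=\kappa$, there are unbounded sets $A_\alpha\s\kappa$, for $\alpha<\lambda$, with pairwise bounded intersections. Replacing each $U_\alpha$ by an isomorphic copy, we assume that $A_\alpha\in U_\alpha$. Then $A_\alpha\notin U_\beta$ for $\beta\neq\alpha$.

We construct $\kappa$-complete homomorphisms $\Phi_\alpha\colon\mathcal{P}(S)\to\mathcal{P}(S)$, for $\alpha<\lambda$, such that:
\begin{enumerate}
\item[(a)] $\Phi_\beta\circ\Phi_\alpha=\Phi_\alpha$ whenever $\beta<\alpha$.
\item[(b)] $\Phi_\alpha(S_A)=S$ if $A\in\bigcup_{\beta\leq\alpha}U_\beta$, and $\Phi_\alpha(S_A)=S_A$ otherwise.
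\end{enumerate}
Let $\delta\leq\lambda$ and suppose that $\Phi_\alpha$ is defined for $\alpha<\delta$. Declare $O\s S$ to be open if $O\s\Phi_\alpha(O)$ for all $\alpha<\delta$. Open sets are closed under arbitrary unions and under intersections of length less than $\kappa$. Call the resulting space $X_\delta$. Its clopen sets are the common fixed points of the $\Phi_\alpha$. Also $\Phi_\alpha(Y)\s\overline Y$ for every $Y\s S$, because the open set $S\setminus\overline Y$ is contained in $\Phi_\alpha(S\setminus\overline Y)$, which is disjoint from $\Phi_\alpha(Y)$.

\begin{claim}
$X_\delta$ is a $\kappa$-space.
\end{claim}

\begin{proof}[Proof of claim]
For open $O$ let $O^+=O\cup\bigcup_{\beta<\delta}\Phi_\beta(O)$, a subset of $\overline O$. We check that $O^+$ is open. Fix $\alpha<\delta$. Both $O$ and $\Phi_\alpha(O)$ are contained in $\Phi_\alpha(O^+)$. If $\alpha<\beta<\delta$, then
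\[
\Phi_\beta(O)=\Phi_\alpha(\Phi_\beta(O))\s\Phi_\alpha(O^+).
\]
If $\beta<\alpha$, then
\[
\Phi_\beta(O)\s\Phi_\beta(\Phi_\alpha(O))=\Phi_\alpha(O)\s\Phi_\alpha(O^+).
\]
So $O^+\s\Phi_\alpha(O^+)$.

Now let $R$ be the interior of $\overline O$. Then $R^+$ is an open subset of $\overline O$, so $R^+=R$. Hence $R$ is fixed by every $\Phi_\alpha$, and so it is closed. As $O\s R\s\overline O$, the set $\overline O=R$ is open.
\end{proof}

By (b), every $S_A$ is open in $X_\delta$. It is dense if $A\in\bigcup_{\beta<\delta}U_\beta$, and clopen otherwise. Apply the Absorption Property to $X_\delta$ and the sets $O_\xi=S_{\{\xi\}}$. This gives $\Psi_\delta\colon\mathcal{P}(S)\to\Clop(X_\delta)$ with
\begin{equation}\label{eq:Psi}\tag{$\dagger$}
\Psi_\delta(S_A)=\overline{S_A}=\begin{cases}S,&\text{if }A\in\bigcup_{\beta<\delta}U_\beta;\\ S_A,&\text{otherwise.}\end{cases}
\end{equation}
If $\delta<\lambda$, let $\Phi_\delta=\Psi_\delta\circ u_\delta$, where
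\[
u_\delta(Y)=\{s\in S\mid\{\xi<\kappa\mid s\cup\{\xi\}\in Y\}\in U_\delta\}.
\]
The map $u_\delta$ is a $\kappa$-complete homomorphism. It sends $S_A$ to $S$ if $A\in U_\delta$, and fixes $S_A$ otherwise. So (b) follows from \eqref{eq:Psi}. Clause (a) holds because the values of $\Phi_\delta$ are clopen in $X_\delta$.

At the last stage, put $W=\{Y\s S\mid\varnothing\in\Psi_\lambda(Y)\}$. This is a $\kappa$-complete ultrafilter on $S$, and $|S|=\kappa$. By \eqref{eq:Psi}, $S_A\in W$ if and only if $A$ belongs to some $U_\beta$. Fix $\alpha<\lambda$ and define $p(s)=\min(s\cap A_\alpha)$ for $s\in S_{A_\alpha}$. If $A\in U_\alpha$, then $A_\alpha\setminus A$ belongs to no $U_\beta$. Therefore
\[
p^{-1}[A]\supseteq S_{A_\alpha}\setminus S_{A_\alpha\setminus A}\in W.
\]
Thus $U_\alpha=p_*W$, and $W$ is the required upper bound.
\end{proof}

\section{The Absorption Iteration}\label{sec:iteration}

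In this section we prove the following.

\begin{theorem}\label{thm:iteration}
Let $\lambda=2^\kappa$, and suppose that every subset of $\lambda$ belongs to the target of a $\lambda$-narrow embedding. Then some $\kappa$-cc poset of size $\kappa$ forces that $\kappa$ is measurable and has the Absorption Property.
\end{theorem}

Given an $\alpha$-space $X$, let $\QQ(X)$ consist of the pairs $(x,O)$ where $O$ is open and $x\in O$. Put $(x',O')\leq(x,O)$ if $O'\s O$, and write $\leq^*$ if in addition $x'=x$. The order $\leq^*$ is $\alpha$-closed. The Boolean completion of $\QQ(X)$ is $\Clop(X)$, and $(x,O)\Vdash\varphi$ if and only if $O\s\|\varphi\|$. So $\QQ(X)$ has the \emph{Prikry property}: one of $(x,O\cap\|\varphi\|)$ and $(x,O\setminus\|\varphi\|)$ is a $\leq^*$-extension of $(x,O)$ that decides $\varphi$. The prototype is tree Prikry forcing, whose topological counterpart is well known (compare \cite{DGS}).

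\begin{definition}[Absorption Iteration]
We define $\PP_\gamma$ for $\gamma\leq\kappa$. For inaccessible $\alpha<\kappa$, let $\dot\QQ_\alpha$ be a $\PP_\alpha$-name for $\QQ(X)$, where $X$ is the topological sum of all $\alpha$-spaces with underlying set $\alpha$.

A condition in $\PP_\gamma$ is a function $p$ whose domain is a set of inaccessibles below $\gamma$ and is bounded in every inaccessible ${\leq}\gamma$. Each $p(\alpha)$ is a $\PP_\alpha$-name for a member of $\dot\QQ_\alpha$, taken from a fixed set of representatives of least rank. We put $p\leq q$ if $\dom(p)\supseteq\dom(q)$ and
\begin{enumerate}
\item $p\res\alpha\Vdash p(\alpha)\leq q(\alpha)$ for all $\alpha\in\dom(q)$;
\item $p\res\alpha\Vdash p(\alpha)\leq^* q(\alpha)$ for all but finitely many $\alpha\in\dom(q)$.
\end{enumerate}
We put $p\preceq q$ if $\dom(p)\supseteq\dom(q)$ and $\Vdash_{\PP_\alpha}p(\alpha)\leq^*q(\alpha)$ for all $\alpha\in\dom(q)$. Finally, $\PP=\PP_\kappa$.
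\end{definition}

This is an Easton iteration of Prikry-type forcings in the sense of Gitik \cite{Git86}. Write $p\setminus\eta$ for $p\res[\eta,\kappa)$. For inaccessible $\beta<\kappa$, let $\TT_\beta$ be the set of conditions with domain contained in $(\beta,\kappa)$, ordered by $\preceq$. If $\beta'$ is the next inaccessible, then $|\PP_{\beta+1}|<\beta'$ and $\TT_\beta$ is $\beta'$-closed. Moreover $\PP\s V_\kappa$. Since $\kappa$ is Mahlo, the usual pressing-down argument shows that $\PP$ and $\TT_\beta$ are $\kappa$-cc.

Let $\varphi$ be a sentence in the forcing language of $\PP$. Say that $q\in\TT_\beta$ \emph{reduces} $\varphi$ if $r\cup q$ decides $\varphi$ for densely many $r\in\PP_{\beta+1}$. The next lemma is Gitik's Prikry lemma, in the form that we need.

\begin{lemma}\label{lem:prikry}
The conditions that reduce $\varphi$ form a dense open subset of $\TT_\beta$.
\end{lemma}

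\begin{proof}
Openness is clear. By the closure of $\TT_\beta$ it suffices, given $r_0\in\PP_{\beta+1}$ and $q\in\TT_\beta$, to find $r\leq r_0$ and $q'\preceq q$ such that $r\cup q'$ decides $\varphi$. For $\alpha\in\dom(q)$ consider the open set
\[
R_\alpha=\{r\in\PP_{\alpha+1}\mid\exists s\in\TT_\alpha\ (s\preceq q\setminus(\alpha+1)\text{ and }r\cup s\Vdash\varphi)\}.
\]
By the Prikry property there is $q_1\preceq q$, with the same domain, such that each $q_1(\alpha)$ is forced by $\PP_\alpha$ to decide whether the $\PP_{\alpha+1}$-generic filter meets $R_\alpha$. If $r_0\cup q_1\Vdash\neg\varphi$ we are done, so assume otherwise.

For $\beta<\eta\leq\kappa$, call $(p,\eta)$ a \emph{witness} if
\[
p\Vdash\varphi,\qquad p\res\eta\leq(r_0\cup q_1)\res\eta,\qquad p\setminus\eta\preceq q\setminus\eta.
\]
There is a witness with $\eta=\kappa$. Take one with $\eta$ least. It is enough to show that $\eta=\beta+1$, so suppose that $\eta>\beta+1$.

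Only finitely many $\xi\in\dom(q)\cap\eta$ satisfy $p\res\xi\nVdash p(\xi)\leq^*q_1(\xi)$. Let $\alpha$ be the largest of them, or $\beta$ if there is none. For $\xi\in\dom(q)\cap(\alpha,\eta)$, replace $p(\xi)$ by a name for ``$p(\xi)$ if $p(\xi)\leq^*q(\xi)$, and $q(\xi)$ otherwise''. This gives an equivalent condition, which is a witness together with $\alpha+1$. So $\eta=\alpha+1$ and $\alpha\in\dom(q)$.

Now $p\res(\alpha+1)\in R_\alpha$. By the choice of $q_1(\alpha)$, the set $R_\alpha$ is dense below $u=p\res\alpha\cup\{(\alpha,q_1(\alpha))\}$. Choose a maximal antichain $I\s R_\alpha$ below $u$, and for $r\in I$ choose $s_r$ as in the definition of $R_\alpha$. Since $|I|$ is less than the next inaccessible above $\alpha$, the set $\bigcup_{r\in I}\dom(s_r)$ is a legitimate domain. Mixing names along $I$, we obtain $s\in\TT_\alpha$ with this domain such that $s\preceq q\setminus(\alpha+1)$ and $r\cup s\leq r\cup s_r$ for all $r\in I$. Then $u\cup s\Vdash\varphi$. So $(u\cup s,\alpha)$ is a witness, contradicting the minimality of $\eta$.
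\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Let $G\s\PP$ be generic. In $V[G]$, let $X$ be a $\kappa$-space on $\kappa$ and let $\langle O_\xi\mid\xi<\kappa\rangle$ be open sets. The topology and the sequence have names of hereditary size at most $2^\kappa=\lambda$. So in $V$ there is a $\lambda$-narrow $j\colon V\to M$ such that both belong to $M[G]$.

Note that $j(\PP)_\kappa=\PP$ and that $j$ fixes $\PP$ pointwise. In $M[G]$, the space $X$ is one of the summands used at stage $\kappa$ of $j(\PP)$. Let $\TT$ be the poset $\TT_\kappa$ defined in $M$ from $j(\PP)$. As $(2^\kappa)^M\geq\lambda$, it is $\lambda^+$-closed in $M$. By Lemma~\ref{lem:generic} there is an $M$-generic $H\s\TT$ in $V$.

Let $g\s\Clop(X)$ be generic over $V[G]$. Then $G*g$ determines an $M$-generic filter on $j(\PP)_{\kappa+1}$, which we denote in the same way. Put
\[
b=\{\xi<\kappa\mid\overline{O_\xi}\in g\}.
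\]
Fix a $j(\PP)_{\kappa+1}$-name $\dot b\in M$ for this set, which does not depend on $g$ and is forced to be a subset of $\kappa$.

Say that a sentence in the forcing language of $j(\PP)$ is \emph{accepted} if it is forced, over $M$, by some $r\cup q$ with $r\in G*g$ and $q\in H$. These conditions form a directed set. By Lemma~\ref{lem:prikry}, applied in $M$, every sentence is reduced by some member of $H$. So exactly one of $\varphi$ and $\neg\varphi$ is accepted. If $p\in G$ forces $\varphi(\dot x)$ over $V$, then $\varphi(j(\dot x))$ is accepted, because $j(p)=p$. Also, $\dot b$ is forced to be a bounded subset of $j(\kappa)$. It follows that
\[
\mathcal{U}=\{\dot Y_G\s S\mid\text{``$\dot b\in j(\dot Y)$'' is accepted}\}
\]
does not depend on the choice of names and is an ultrafilter on $\mathcal{P}(S)^{V[G]}$.

\begin{claim}
$\mathcal{U}$ is closed under intersections of sequences from $V[G]$ of length less than $\kappa$. For $A\in\mathcal{P}(\kappa)^{V[G]}$, we have $S_A\in\mathcal{U}$ if and only if $b\cap A\neq\varnothing$.
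\end{claim}

\begin{proof}[Proof of claim]
Let $\mu<\kappa$ and $\langle\dot Y_\xi\mid\xi<\mu\rangle\in V$. Let $\varphi_\xi$ be the sentence ``$\dot b\in j(\dot Y_\xi)$'', and suppose that each $\varphi_\xi$ is accepted. This sequence of sentences lies in $M$, so a single $q\in H$ reduces all of them. For each $\xi$, the filter $G*g$ meets $D_\xi=\{r\mid r\cup q\Vdash\varphi_\xi\}$. Some $r\in G*g$ forces this for all $\xi$ at once. Then every $D_\xi$ is dense below $r$, so $r\cup q$ forces every $\varphi_\xi$. Since $j(\mu)=\mu$, the intersection of the sets $(\dot Y_\xi)_G$ is in $\mathcal{U}$.

Let $\dot A$ be a nice name for $A$. Its antichains lie in $V_\kappa$, so $j(\PP)$ forces $j(\dot A)\cap\kappa=\dot A$. This gives the second assertion.
\end{proof}

Back in $V[G]$, define $\Psi(Y)=\|\check Y\in\dot{\mathcal{U}}\|\in\Clop(X)$. By the claim, $\Psi$ is a $\kappa$-complete homomorphism, and
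\[
\Psi(S_A)=\textstyle\bigvee_{\xi\in A}\overline{O_\xi}=\overline{\bigcup_{\xi\in A}O_\xi}.
\]

It remains to see that $\kappa$ is measurable in $V[G]$. Run the same argument with the indiscrete topology, for which $g$ is trivial, and with $\check\kappa$ in place of $\dot b$. The sets $\dot Y_G\s\kappa$ for which ``$\check\kappa\in j(\dot Y)$'' is accepted form a non-principal $\kappa$-complete ultrafilter in $V[G]$.
\end{proof}

\section{Directedness from optimal assumptions}\label{sec:upper}

\begin{setup}
In this section we assume GCH and $\mathsf{C}(\kappa,\lambda)$, where $\lambda$ is a cardinal with $\cf(\lambda)>\kappa$. For $\alpha<\kappa$, let $f(\alpha)$ be the least cardinal $\mu\in[\alpha,\kappa)$ for which $\mathsf{C}(\alpha,\mu)$ fails. If there is none, let $f(\alpha)=\alpha$.
\end{setup}

Our task is to arrange the hypothesis of Theorem~\ref{thm:iteration}.

\begin{lemma}\label{lem:embeddings}
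For every $A\s\lambda$ there is a $\lambda$-narrow $j\colon V\to M$ with $A\in M$ such that:
\begin{enumerate}
\item There is $Z\in M$, with $Z\s V_{\lambda+\omega}$ and $|Z|^M=\lambda$, such that
\[
M=\{j(F)(z)\mid F\colon V_\kappa\to V,\ z\in Z\}.
\]
\item If $\lambda>\kappa^+$, then $j(f)(\kappa)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|H(\lambda)|=\lambda$, we may assume that $A$ is unbounded in $\lambda$ and also codes an enumeration of $H(\lambda)$. Among the embeddings $j_0\colon V\to M_0$ that witness $\mathsf{C}(\kappa,\lambda)$ for $A$, take one with $j_0(\kappa)$ least. Let $Z=H(\lambda)\times\{A\}$. Let $M$ be the transitive collapse of
\[
\{j_0(F)(z)\mid F\colon V_\kappa\to V,\ z\in Z\}\prec M_0,
\]
and let $j\colon V\to M$ be the induced embedding. The collapse fixes $Z$ pointwise. So (1) holds, $A\in M$ and $\lambda<j(\kappa)\leq j_0(\kappa)$.

As $\cf(\lambda)>\kappa$, the set $H(\lambda)$ is closed under $\kappa$-sequences. A sequence $\langle j(F_\xi)(s_\xi,A)\mid\xi<\kappa\rangle$ can be computed from $j(\vec F)\res\kappa$, $\vec s$ and $A$. Hence ${}^\kappa M\s M$. Also, $j(\kappa)$ is the union of the $\kappa^+$ sets $j(F)[Z]$, where $F\colon V_\kappa\to\kappa$. So $j$ is $\lambda$-narrow.

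For (2), note that an extender on $\kappa$ which lies in $M$ gives ultrapowers of $M$ and of $V$ that have the same ordinals and agree up to the image of $\kappa$. Let $\kappa\leq\mu<\lambda$. Each instance of $\mathsf{C}(\kappa,\mu)$ is witnessed by an extender of hereditary size at most $\mu+\kappa^+<\lambda$, and such extenders lie in $M$. So $M\models\mathsf{C}(\kappa,\mu)$. If $M\models\mathsf{C}(\kappa,\lambda)$, then $M$ has an extender of size $\lambda$ that witnesses the instance $A$. It sends $\kappa$ below $(\lambda^+)^M<j_0(\kappa)$, contradicting the choice of $j_0$. Thus $j(f)(\kappa)=\lambda$.
\end{proof}

\begin{lemma}\label{lem:blowup}
There is a forcing extension, with the same cardinals ${\geq}\kappa$, in which $2^\kappa=\lambda$ and every subset of $\lambda$ belongs to the target of a $\lambda$-narrow embedding.
\end{lemma}

\begin{proof}
If $\lambda=\kappa^+$, no forcing is needed. Assume that $\lambda>\kappa^+$.

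Let $\mathbb{L}$ be the ordinary Easton iteration of length $\kappa$ which, at each inaccessible $\alpha$ closed under $f$, forces with the lottery sum of all $\alpha$-closed posets in $H(f(\alpha)^+)$. It is $\kappa$-cc and has size $\kappa$. Let $G\s\mathbb{L}$ be generic. In $V[G]$ let $\CC=\mathrm{Add}(\kappa,\lambda)$. Let $\mathbb{D}$ be the set of functions $F\colon\kappa\to\CC$, where $F'\leq F$ if $F'(\alpha)\leq F(\alpha)$ for all sufficiently large $\alpha$.

The poset $\mathbb{D}$ is $\kappa^+$-closed. Indeed, given a decreasing sequence $\langle F_\xi\mid\xi<\kappa\rangle$, choose increasing ordinals $\beta_\xi<\kappa$ such that $\langle F_\eta(\alpha)\mid\eta\leq\xi\rangle$ is decreasing for $\alpha\geq\beta_\xi$. Then $F(\alpha)=\bigcup\{F_\xi(\alpha)\mid\beta_\xi\leq\alpha\}$ defines a lower bound. The product $\CC\times\mathbb{D}$ has size $\lambda$, and it is $\kappa^{++}$-cc by the $\Delta$-system lemma.

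Let $g\times h$ be generic for this product and let $V_1=V[G][g\times h]$. By Easton's lemma, $\mathbb{D}$ is $\kappa^+$-distributive in $V[G][g]$. So cardinals ${\geq}\kappa$ are preserved, and $2^\kappa=\lambda$ in $V_1$.

Let $B\s\lambda$ be in $V_1$. It has a name coded by some $A\s\lambda$ in $V$. Take $j\colon V\to M$ and $Z$ from Lemma~\ref{lem:embeddings}. Then $B\in N=M[G][g\times h]$. By the chain condition of $\mathbb{L}*\dot\CC$ and the distributivity of $\mathbb{D}$, the model $N$ contains all $\kappa$-sequences of ordinals from $V_1$. So $N$, and each of its generic extensions inside $V_1$, is closed under $\kappa$-sequences in $V_1$. We lift $j$ in three steps, working in $V_1$.

\smallskip

\underline{Lifting through $G$:} As $j(f)(\kappa)=\lambda$, the lottery at stage $\kappa$ of $j(\mathbb{L})$ may choose $\CC\times\mathbb{D}$, and the next non-trivial stage is above $\lambda$. In $N$ the rest of the iteration is $\lambda^+$-closed and $j(\kappa)$-cc, and has size $j(\kappa)$. Lemma~\ref{lem:generic} gives a generic filter for it. We obtain $j\colon V[G]\to M'$, where $M'\supseteq N$.

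\smallskip

\underline{Lifting through $g$:} Let $g'$ be the filter on $j(\CC)$ generated by $\{j(F)(\kappa)\mid F\in h\}$. A dense open subset of $j(\CC)$ in $M'$ has the form $j(\Delta)(z)$, where $z\in Z$ and $\Delta\in V[G]$ maps $V_\kappa$ to dense open subsets of $\CC$. By density, some $F\in h$ satisfies
\[
F(\alpha)\in\textstyle\bigcap\{\Delta(x)\mid x\in V_{f(\alpha)+\omega}\}\qquad\text{for all }\alpha<\kappa.
\]
Then $j(F)(\kappa)\in j(\Delta)(z)$. So $g'$ is $M'$-generic.

Next we apply Woodin's surgery. Let $\gamma=\bigcup j[g]$. If $q=j(F)(z)\in j(\CC)$, where $F\colon V_\kappa\to\CC$, then $\dom(q)\cap\dom(\gamma)$ is contained in $j[\bigcup_x\dom(F(x))]$, and so has size at most $\kappa$. Hence the condition $q^*$, obtained by changing the values of $q$ on this set to those of $\gamma$, lies in $M'$.

Let $D\in M'$ be dense open in $j(\CC)$. In $M'$ there are densely many $q$ such that every alteration of $q$ in at most $\kappa$ places lies in $D$. To see this, build a decreasing sequence $\langle q_\xi\mid\xi<\kappa^+\rangle$ such that every alteration of $q_{\xi+1}$ in at most $\kappa$ places of $\dom(q_\xi)$ lies in $D$, and take its union. Each step is possible because $j(\CC)$ is $j(\kappa)$-closed and there are fewer than $j(\kappa)$ alterations to consider. It follows that $g^*=\{q^*\mid q\in g'\}$ is an $M'$-generic filter. It contains $j[g]$, so we obtain $j\colon V[G][g]\to M'[g^*]$.

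\smallskip

\underline{Lifting through $h$:} Every element of $M'[g^*]$ is $j(F)(z)$ for some $z\in Z$ and some $F\in V[G][g]$ with domain $V_\kappa$. As $\mathbb{D}$ is $\kappa^+$-distributive in $V[G][g]$, the set $j[h]$ generates an $M'[g^*]$-generic filter.

\smallskip

The resulting embedding of $V_1$ is definable in $V_1$. Its target contains $B$ and is closed under $\kappa$-sequences. The sets that covered $j(\kappa)$ in $V$ show that it is $\lambda$-narrow.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Apply Lemma~\ref{lem:blowup} and then Theorem~\ref{thm:iteration}. The second forcing is $\kappa$-cc of size $\kappa$, so it preserves $2^\kappa=\lambda$ and all cardinals ${\geq}\kappa$. Now apply Theorem~\ref{thm:AP}.
\end{proof}

\section{Reconstructing extenders inside an ultrapower}\label{sec:reconstruct}

\begin{setup}
In this section and the next there is no inner model with a strong cardinal. We let $j\colon V\to M$ denote the ultrapower by an arbitrary member of $\UU$. The set of \emph{strong generators} of $j$ is
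\[
\Gamma=\textstyle\bigcap\{j(C)\mid C\s\kappa\text{ is a club}\}.
\]
For $\nu\in\Gamma$, put $H_\nu=\{j(f)(a)\mid f\in\K,\ \dom(f)=[\kappa]^{<\omega},\ a\in[\nu]^{<\omega}\}$.
\end{setup}

Let $\K_\alpha$, $E_\alpha$ and $i_{\alpha\beta}$ be the models, extenders and maps of the iteration $j\res\K$.

\begin{lemma}\label{lem:generators}
For each $\nu\in\Gamma$ there is $\alpha$ such that $\nu=\crit(E_\alpha)=i_{0\alpha}(\kappa)$, and $H_\nu$ is the range of the iteration map from $\K_\alpha$ to $\K^M$.
\end{lemma}

\begin{proof}
The ordinal $\nu$ is a strong limit cardinal of $M$, and it is closed under $j(f)$ for every $f\colon[\kappa]^{<\omega}\to\kappa$. Let $\alpha$ be least with $\crit(E_\alpha)\geq\nu$, or the index of the last model if there is no such stage.

Let $\beta<\alpha$, say $E_\beta=E(\mu,\zeta)^{\K_\beta}$. By Fact~\ref{fact:K}(1) and (3), $\zeta=o^{\K^M}(\mu)$, and the function $o^{\K}$ maps $\kappa$ into $\kappa$. So $\zeta<\nu$, and then $\lh(E_\beta)<\nu$ by Fact~\ref{fact:K}(2). Hence every element of $\K_\alpha$ has the form $i_{0\alpha}(f)(a)$ with $f\in\K$ and $a\in[\nu]^{<\omega}$.

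The rest of the iteration fixes all ordinals below $\nu$. Thus $i_{0\alpha}(\kappa)\geq\nu$, and we may take $\dom(f)=[\kappa]^{<\omega}$ above. This identifies $H_\nu$. If $\nu<i_{0\alpha}(\kappa)$, then $\nu=i_{0\alpha}(f)(a)$ for some $f$ with values in $\kappa$. Then $j(f)(a)\geq\nu$, which is impossible. So $\nu=i_{0\alpha}(\kappa)$. Since $\nu<j(\kappa)$, the rest of the iteration moves $\nu$.
\end{proof}

From now on we index these stages by $\nu\in\Gamma$ instead of $\alpha$. So we write $\K_\nu$, $E_\nu$, $i_\nu\colon\K\to\K_\nu$, $i_{\nu\nu'}\colon\K_\nu\to\K_{\nu'}$ and $k_\nu\colon\K_\nu\to\K^M$. Note that $H_\nu\prec\K^M$ and $H_\nu\cap j(\kappa)=\nu$.

\begin{definition}
If $E_\nu=E(\nu,\zeta)^{\K_\nu}$, the \emph{rank} of $\nu$ is $r(\nu)=k_\nu(\zeta)$.
\end{definition}

Thus $r(\nu)\in H_\nu$ and $r(\nu)<j(o^{\K}(\kappa))$. The next lemma is a variant of Gitik's reconstruction theorem \cite{Git93}; see also the analysis of indiscernibles in \cite{GM}. We give a full proof, since we must allow the extenders used below $\nu$ to be larger than the preimages of $E_\nu$.

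\begin{lemma}[Reconstruction Lemma]\label{lem:reconstruct}
Let $\nu\in\Gamma$ be the supremum of a strictly increasing sequence $\langle\nu_\iota\mid\iota<\omega_1\rangle$ from $\Gamma$. Then:
\begin{enumerate}
\item $E_\nu\notin M$.
\item $r(\nu_\iota)<r(\nu)$ for all sufficiently large $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=E_\nu$, $\delta=\lh(F)$ and $N=\Ult(\K_\nu,F)|\delta=\K^M|\delta$. In $\K^M$, the ordinal $\delta$ is a successor cardinal above $\nu^+$, we have $N=H(\delta)$, and there is no measurable cardinal in $(\nu,\delta]$.

\begin{claim}\label{claim:cover}
Every subset of $N$ of size at most $\aleph_1$ is contained in the range of a function $e\in N$ with domain $\nu$.
\end{claim}

\begin{proof}[Proof of claim]
The subset belongs to $M$, and $\K^M$ has a bijection between $N$ and $\delta$. In $M$, the cardinal $\nu$ is a strong limit of cofinality $\omega_1$, so $\nu^\omega=\nu$ there. Apply Theorem~\ref{thm:K}(3) in $M$ to get a cover $y\s N$ in $\K^M$ with $|y|^M\leq\nu$. By Theorem~\ref{thm:K}(4), $y$ has size at most $\nu$ in $\K^M$ too. Any enumeration of $y$ in $\K^M$ with domain $\nu$ lies in $N$.
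\end{proof}

(1) We check that $F$ is countably complete. Let $X_n\in F_{a_n}$ for $n<\omega$. By the claim, and as $\cf(\nu)=\omega_1$, the pairs $(a_n,X_n)$ lie in a set $y\in N$ of $N$-cardinality less than $\nu$. Since $\mathcal{P}(\nu)^{\K_\nu}\s N$, we may assume that $y$ consists only of pairs $(a,X)$ with $X\in F_a$. Let $t_0\colon\tau\to\delta$ enumerate the union of these sets $a$ in increasing order. Then $\tau<\nu$, $t_0\in\Ult(\K_\nu,F)$, and $t_0[t_0^{-1}[a]]\in i_F(X)$ for all $(a,X)\in y$. By the elementarity of the ultrapower map $i_F$, there is an increasing $t\colon\tau\to\nu$ with $t[t_0^{-1}[a]]\in X$ for all $(a,X)\in y$. This proves countable completeness.

If $F\in M$, then $F$ is countably complete in $M$ as well. Theorem~\ref{thm:K}(2), applied in $M$, then says that $\delta$ is not a cardinal of $\K^M$. This is a contradiction.

\smallskip

(2) Suppose otherwise. We show that $F\in M$. Since $H_\nu=\bigcup_\iota H_{\nu_\iota}$, the model $\K_\nu$ is the direct limit of the $\K_{\nu_\iota}$. Write $\pi_\iota=i_{\nu_\iota\nu}$, so that $\crit(\pi_\iota)=\nu_\iota$ and $\pi_\iota(\nu_\iota)=\nu$. After thinning out the sequence, we have $F=\pi_\iota(F_\iota)$ for all $\iota$, and one of the following holds:
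\begin{enumerate}
\item[$(\aleph)$] For all $\iota$, the extender $F_\iota$ precedes $E_{\nu_\iota}$ in the sequence of $\K_{\nu_\iota}$.
\item[$(\beth)$] For all $\iota$, $F_\iota=E_{\nu_\iota}$.
\end{enumerate}
Let $N_\iota=\pi_\iota^{-1}(N)=\Ult(\K_{\nu_\iota},F_\iota)|\lh(F_\iota)$. In case $(\aleph)$ we have $F_\iota\in\K^M$ by Fact~\ref{fact:K}(1)--(3), and $N_\iota$ can be computed from $F_\iota$ and $\K^M|(\nu_\iota^+)^{\K^M}$. In case $(\beth)$, $N_\iota$ is a level of $\K^M$. So in both cases $\langle(\nu_\iota,N_\iota)\mid\iota<\omega_1\rangle\in M$. The problem is to recognise the maps $\pi_\iota$ inside $M$. Below, ``almost all'' means ``all but countably many''.

An \emph{approximation} is a sequence $\sigma=\langle\sigma_\iota\mid\iota<\omega_1\rangle$ for which there are $\iota_0<\omega_1$ and $e\colon\nu\to\delta$ in $N$ such that:
\begin{itemize}
\item $\sigma_\iota=\varnothing$ for $\iota<\iota_0$;
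\item for $\iota\geq\iota_0$, the domain of $\sigma_\iota$ is a set of ordinals in $N_\iota$ of $N_\iota$-cardinality at most $\nu_\iota$, and $\sigma_\iota$ is an order isomorphism of it onto $e[\nu_\iota]$.
\end{itemize}
Each $\sigma_\iota$ is determined by its domain and range, and so lies in $M$. As $M$ is closed under $\omega_1$-sequences, the set of all approximations belongs to $M$.

Say that $\sigma'$ \emph{extends} $\sigma$ if $\sigma_\iota\s\sigma'_\iota$ for almost all $\iota$. Say that $\sigma'$ \emph{covers} $\sigma$ if $\dom(\sigma_\iota)\s\dom(\sigma'_\iota)$ and $\ran(\sigma_\iota)\s\ran(\sigma'_\iota)$ for almost all $\iota$. Call $\sigma$ \emph{true} if $\sigma_\iota\s\pi_\iota$ for almost all $\iota$. Every $e\colon\nu\to\delta$ in $N$ gives a true approximation $\sigma^e$, namely $\sigma^e_\iota=\pi_\iota\res\ran(\pi_\iota^{-1}(e))$ as soon as $e\in\ran(\pi_\iota)$.

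\begin{claim}\label{claim:true}
Any two approximations are covered by a single true one.
\end{claim}

\begin{proof}[Proof of claim]
Let $\sigma$ be an approximation, as witnessed by $e$. Each set $\pi_\iota(\dom(\sigma_\iota))$ lies in $N$ and has size at most $\nu$ there. Apply Claim~\ref{claim:cover} to the family of these sets and take a union. This gives $e'\colon\nu\to\delta$ in $N$ whose range includes each of them, and also includes $\ran(e)$. Suppose that $e,e'\in\ran(\pi_\iota)$. By elementarity, $\ran(\pi_\iota^{-1}(e'))$ includes both $\dom(\sigma_\iota)$ and $\ran(\pi_\iota^{-1}(e))$. Applying $\pi_\iota$ pointwise to the second inclusion gives $e[\nu_\iota]\s e'[\nu_\iota]$. So $\sigma^{e'}$ covers $\sigma$. For two approximations, choose one $e'$ that serves both.
\end{proof}

\begin{claim}
The set of true approximations belongs to $M$.
\end{claim}

\begin{proof}[Proof of claim]
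Call a set $\mathcal{T}$ of approximations \emph{persistent} if for each $\sigma\in\mathcal{T}$ and each approximation $\rho$, some member of $\mathcal{T}$ extends $\sigma$ and covers $\rho$. There is a largest persistent set $\mathcal{T}^*$. It is obtained from the set of all approximations by repeatedly discarding the members at which the requirement fails, taking intersections at limit stages. This process is absolute between $M$ and $V$, so $\mathcal{T}^*\in M$.

If one true approximation covers another, it extends it. So by Claim~\ref{claim:true} the true approximations form a persistent set, and they all belong to $\mathcal{T}^*$.

Conversely, let $\sigma^0\in\mathcal{T}^*$. Recursively choose a true $\rho^n$ that covers $\sigma^n$, and $\sigma^{n+1}\in\mathcal{T}^*$ that extends $\sigma^n$ and covers $\rho^n$. For almost all $\iota$, these countably many requirements hold at $\iota$ simultaneously. For such $\iota$, the unions $\bigcup_n\sigma^n_\iota$ and $\bigcup_n\rho^n_\iota$ are order isomorphisms between the same two sets of ordinals. So they are equal, and $\sigma^0_\iota\s\pi_\iota$. Thus $\sigma^0$ is true.
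\end{proof}

We can now define $F$ in $M$. Let $a\in[\delta]^n$ and $X\in\mathcal{P}([\nu]^n)\cap\K^M$. Take any true $\sigma$ with $a\s\ran(\sigma_\iota)$ for almost all $\iota$, and let $a_\iota=\sigma_\iota^{-1}[a]$. For almost all $\iota$ we have $\pi_\iota(a_\iota)=a$ and $\pi_\iota(X\cap[\nu_\iota]^n)=X$. Hence
\[
X\in F_a\iff X\cap[\nu_\iota]^n\in(F_\iota)_{a_\iota}\text{ for almost all }\iota.
\]
In case $(\aleph)$, the sequence of the $F_\iota$ is in $M$, so $M$ can evaluate the right-hand side. In case $(\beth)$, $\pi_\iota$ is the ultrapower map by $F_\iota$ followed by an embedding with critical point above $\lh(F_\iota)$. The right-hand side then says that $a_\iota\in X$ for almost all $\iota$, which $M$ can also evaluate. So $F\in M$, contradicting (1).
\end{proof}

Some ranks cannot occur at all. This accounts for the second half of Theorem~B.

\begin{lemma}\label{lem:gap}
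Let $\nu$ be as in Lemma~\ref{lem:reconstruct}, and let $\lambda$ be a cardinal with $\cf(\lambda)\leq\kappa<\lambda$. Then $r(\nu)\notin[j(\lambda),j(\lambda^+))$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $\sigma=i_\nu(\lambda)$. By weak covering, $\lambda^+=(\lambda^+)^{\K}$. So $E_\nu=E(\nu,\zeta)^{\K_\nu}$ with $\sigma\leq\zeta<(\sigma^+)^{\K_\nu}$. By Fact~\ref{fact:K}(2), $E_\nu$ is coded by some $A\s\sigma$ in $\K_\nu$. By Fact~\ref{fact:K}(4), every proper initial segment of $A$ lies in $\K^M$.

If $\cf^{\K}(\lambda)=\kappa$, then $\cf(\sigma)=\cf(\nu)=\omega_1$. Otherwise $i_\nu[\lambda]$ is cofinal in $\sigma$, because $\crit(i_\nu)=\kappa$ and the elements of $\K_\nu$ are represented by functions on $[\kappa]^{<\omega}$. In both cases $\cf(\sigma)\leq\kappa$ in $V$. So $A$ is a union of at most $\kappa$ members of $M$. Then $E_\nu\in M$, contradicting Lemma~\ref{lem:reconstruct}(1).
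\end{proof}

\section{The lower bounds}\label{sec:lower}

We now use directedness to produce strong generators of high rank. The first lemma uses the device of least seeds from \cite[\S4]{HP2}.

\begin{lemma}\label{lem:copies}
Suppose that $\RK$ is $\aleph_2$-directed. Let $D$ be a $\kappa$-complete ultrafilter on $\kappa^3$ whose first projection is non-principal. There are $W\in\UU$ and maps $s\mapsto(x_\iota(s),y_\iota(s),z_\iota(s))$, for $\iota<\omega_1$, each of which projects $W$ to $D$, such that $z_\iota(s)<x_{\iota'}(s)$ for $W$-almost all $s$ whenever $\iota<\iota'$.
\end{lemma}

\begin{proof}
A \emph{chain} in $M_W$ is a sequence of seeds $(x_\iota,y_\iota,z_\iota)$ for $D$ with $z_\iota<x_{\iota'}$ whenever $\iota<\iota'$. If $W\rk W'$, the factor embedding sends chains in $M_W$ to chains in $M_{W'}$. We show by induction on $\gamma\leq\omega_1$ that some $M_W$ has a chain of length $\gamma$. The functions representing a chain of length $\omega_1$ are then as required.

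At a successor step, pass from $W$ to $W\times D$. The old seeds have their entries below $j_W(\kappa)$, and the new seed has first entry at least $j_W(\kappa)$.

Let $\gamma$ be a limit. By directedness, a single $M_W$ has chains of all lengths below $\gamma$. Choose seeds recursively: among the seeds $(x,y,z)$ for $D$ with $x>z_{\iota'}$ for all $\iota'<\iota$, let $(x_\iota,y_\iota,z_\iota)$ have the least third entry. By induction on $\iota$, the $\iota$th term of any chain of length greater than $\iota$ is a candidate at step $\iota$, and so has third entry at least $z_\iota$. Thus the recursion goes on for $\gamma$ steps.
\end{proof}

\begin{setup}
Assume that $\RK$ is $\theta$-directed, where $\theta=\lambda^+$ and $\lambda\geq\kappa$. Fix a normal measure $U$ on $\kappa$. Fix a sequence $\langle c_\xi\mid 0<\xi<\theta\rangle\in\K$ of increasing cofinal maps $c_\xi\colon\cf^{\K}(\xi)\to\xi$, where successor ordinals have cofinality $1$.
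\end{setup}

We define $W_\xi\in\UU$ and $n_\xi\colon\kappa\to\kappa$ for $\xi<\theta$, in such a way that $(n_\xi)_*W_\xi$ extends the club filter. Let $W_0=U$ and $n_0=\mathrm{id}$. For $\xi>0$ we first define an ultrafilter $D_\xi$ on $\kappa^3$.

\smallskip

$\blacktriangleright$ If $\cf^{\K}(\xi)=\kappa$, let $D_\xi=(\sum_U W_{c_\xi(x)})\times U$.

\smallskip

$\blacktriangleright$ Otherwise, use directedness to find $W^*_\xi\in\UU$ and maps $q_{\xi\eta}$ with $(q_{\xi\eta})_*W^*_\xi=W_\eta$ for all $\eta<\xi$. Let $D_\xi=U\times W^*_\xi\times U$.

\smallskip

Apply Lemma~\ref{lem:copies} to $D_\xi$ to get $W_\xi$ and functions $x_{\xi\iota},y_{\xi\iota},z_{\xi\iota}$. Put $n_\xi(s)=\sup_{\iota<\omega_1}x_{\xi\iota}(s)$. Each $x_{\xi\iota}$ projects $W_\xi$ to $U$, so $(n_\xi)_*W_\xi$ contains every club.

\begin{definition}
A set $Z\s\theta\times\kappa$ is \emph{large} if $\{s\mid(\xi,s)\in Z\}\in W_\xi$ for all $\xi<\theta$. A pair $(\rho,s)$ is \emph{typical} if it belongs to $j(Z)$ for every large $Z$. Its \emph{height} is $\nu=j(n)_\rho(s)$. A typical pair is \emph{good} if $\rho\in H_\nu$.
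\end{definition}

The height of a typical pair belongs to $\Gamma$, because $\{(\xi,s)\mid n_\xi(s)\in C\}$ is large for each club $C$.

\begin{lemma}\label{lem:reflect}
Let $(\rho,s)$ be a good pair of height $\nu$, and let $\bar\rho\in H_\nu\cap\rho$. There is an $\omega_1$-sequence of good pairs $(\rho_\iota,s_\iota)$, with $\bar\rho\leq\rho_\iota<\rho$, whose heights increase strictly to $\nu$.
\end{lemma}

\begin{proof}
Write $x_\iota=j(x)_{\rho\iota}(s)$, and define $y_\iota$ and $z_\iota$ in the same way. Since $(\rho,s)$ is typical, $x_\iota<z_\iota<x_{\iota'}$ for $\iota<\iota'$. Also $\nu=\sup_\iota x_\iota$. We shall find typical pairs $(\rho_\iota,s_\iota)$ with heights $\nu_\iota\in(x_\iota,z_\iota)$. Then $H_\nu=\bigcup_\iota H_{\nu_\iota}$, and it will be enough to check the other requirements for all large $\iota$.

\smallskip

\underline{Case $\cf^{\K^M}(\rho)=j(\kappa)$:} Let $\rho_\iota=j(c)_\rho(x_\iota)$ and $s_\iota=y_\iota$. If $Z$ is large and $\cf^{\K}(\xi)=\kappa$, then $D_\xi$-almost every $(x,y,z)$ satisfies
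\[
(c_\xi(x),y)\in Z\quad\text{and}\quad x<n_{c_\xi(x)}(y)<z.
\]
Since $(\rho,s)$ is typical, it follows that $(\rho_\iota,s_\iota)$ is typical and that $x_\iota<\nu_\iota<z_\iota$.

The least $x$ with $j(c)_\rho(x)\geq\bar\rho$ lies in $H_\nu\cap j(\kappa)=\nu$. So $\rho_\iota\geq\bar\rho$ for large $\iota$. Moreover, $\rho_\iota\in H_{\nu_\iota}$ as soon as $\rho\in H_{\nu_\iota}$, because $x_\iota<\nu_\iota$.

\smallskip

\underline{Case $\cf^{\K^M}(\rho)\neq j(\kappa)$:} Write $\bar\rho=j(f)(a)$, where $f\colon[\kappa]^{<\omega}\to\theta$ is in $\K$ and $a\in[\nu]^{<\omega}$. In $\K$ define
\[
B_\xi=\begin{cases}\ran(c_\xi),&\text{if }\cf^{\K}(\xi)<\kappa;\\ \{\sup(\xi\cap\ran(f))\},&\text{if }\cf^{\K}(\xi)>\kappa.\end{cases}
\]
Then $B_\xi\s\xi$, $|B_\xi|<\kappa$, and every element of $\xi\cap\ran(f)$ is at most some element of $B_\xi$. So $\rho'=\min(j(B)_\rho\setminus\bar\rho)$ exists and belongs to $H_\nu\cap[\bar\rho,\rho)$. Let $\rho_\iota=\rho'$ and $s_\iota=j(q)_{\rho\rho'}(y_\iota)$.

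Let $Z$ be large, and let $\xi>0$ with $\cf^{\K}(\xi)\neq\kappa$. By $\kappa$-completeness, $D_\xi$-almost every $(x,y,z)$ satisfies, for all $\eta\in B_\xi$,
\[
(\eta,q_{\xi\eta}(y))\in Z\quad\text{and}\quad x<n_\eta(q_{\xi\eta}(y))<z.
\]
As before, $(\rho_\iota,s_\iota)$ is typical and $x_\iota<\nu_\iota<z_\iota$. Finally, $\rho'\in H_{\nu_\iota}$ for large $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Define an increasing function $t\in\K$ with domain $\theta$ as follows. If $\cf(\lambda)\leq\kappa<\lambda$, let $t$ enumerate $\lambda\cup[\theta,\theta\cdot2)$. Otherwise, let $t$ be the identity.

We claim that every good pair $(\rho,s)$, of height $\nu$, satisfies $r(\nu)\geq j(t)(\rho)$. Take a counterexample with $\rho$ least. Then $\rho>0$. By Lemma~\ref{lem:reflect}, with $\bar\rho=0$, the ordinal $\nu$ is the supremum of a strictly increasing $\omega_1$-sequence from $\Gamma$. It follows that $r(\nu)$ is in the range of $j(t)$: this is clear if $t$ is the identity, and otherwise it follows from Lemma~\ref{lem:gap}. Say $r(\nu)=j(t)(\bar\rho)$. Then $\bar\rho\in H_\nu\cap\rho$.

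Apply Lemma~\ref{lem:reflect} to this $\bar\rho$, obtaining good pairs $(\rho_\iota,s_\iota)$ of heights $\nu_\iota$. By the minimality of $\rho$,
\[
r(\nu_\iota)\geq j(t)(\rho_\iota)\geq j(t)(\bar\rho)=r(\nu)\qquad\text{for all }\iota<\omega_1.
\]
This contradicts Lemma~\ref{lem:reconstruct}(2), and the claim follows.

Now let $\xi<\theta$ and take $j=j_{W_\xi}$. The pair $(j(\xi),[\mathrm{id}]_{W_\xi})$ is good. If $\nu$ is its height, then
\[
j(t(\xi))\leq r(\nu)<j(o^{\K}(\kappa)).
\]
So $t(\xi)<o^{\K}(\kappa)$ for all $\xi<\theta$. This gives both assertions of the theorem.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clearly $(\beth)$ implies $(\aleph)$. If $(\aleph)$ holds, then either there is an inner model with a strong cardinal, which is more than $(\gimel)$ asks for, or Theorem~B shows that $(\gimel)$ holds in $\K$. A canonical inner model of $(\gimel)$ satisfies GCH and $\mathsf{C}(\kappa,\lambda)$, as noted after Fact~\ref{fact:K}. By Theorem~A it has a forcing extension in which $(\beth)$ holds.
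\end{proof}

\section{Open problems}\label{sec:open}

Suppose that $\cf(\lambda)\leq\kappa\leq\lambda$. Theorem~A, applied to $\lambda^+$, gives $\lambda^+$-directedness from $o(\kappa)=\lambda^{++}$. This does not match the lower bounds of Theorem~B.

\begin{question}
Is the $\kappa^+$-directedness of $\RK$ consistent relative to $o(\kappa)=\kappa^+$?
\end{question}

\begin{question}
Let $\cf(\lambda)\leq\kappa<\lambda$. Is the $\lambda^+$-directedness of $\RK$ consistent relative to $o(\kappa)=\lambda^+\cdot 2$?
\end{question}

Under these hypotheses the extenders of $\K$ do not capture arbitrary names for ultrafilters. A positive answer therefore seems to call for a classification of the ultrafilters of the extension, in the spirit of the Coding Lemma of \cite{HP2}.

Our last question concerns degrees of directedness that are limit cardinals.

\begin{question}
What is the strength of the $\theta$-directedness of $\RK$ for a weakly inaccessible $\theta>\kappa$?
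\end{question}

Theorems~A and~B place it between $o(\kappa)=\theta$ and $o(\kappa)=\theta^+$.

\end{document}
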